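\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cA}{\mathfrak a}
\newcommand{\cB}{\mathfrak b}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}

\title{A Short Proof of Uniqueness and Symmetry Breaking\\
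for Singular $Q$-curvature Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$ and $\gamma>-1$. Li, Li, Wei and Yang recently showed that
\[
 (-\Delta)^{n/2}u=(n-1)!\,|x|^{n\gamma}e^{nu}\quad\hbox{in }\R^n
\]
has only one radial normal solution modulo dilations, and that nonradial solutions branch off from it once in each spherical-harmonic degree $k\ge2$. We give a short proof. The radial problem is rewritten as a fixed point equation for an order-reversing map. One elementary comparison lemma then gives existence, uniqueness, monotonicity of the eigenvalues and transversality. We also recover their bounds for the bifurcation values, and shorten their proofs of Kelvin symmetry and of radial symmetry for small $\gamma>0$.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $n\ge3$, $\gamma>-1$ and $\alpha:=1+\gamma$. This paper concerns the equation
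\begin{equation}\label{eq}
 (-\Delta)^{n/2}u=(n-1)!\,|x|^{n\gamma}e^{nu}\quad\hbox{in }\R^n,
 \qquad \Lambda:=\int_{\R^n}|x|^{n\gamma}e^{nu}\dd x<\infty,
\end{equation}
which says that the conical metric $|x|^{2\gamma}e^{2u}|\mathrm dx|^2$ has constant $Q$-curvature. In the plane, Prajapat--Tarantello \cite{PT} found all solutions explicitly. No such formulas are known for $n\ge3$ and $\gamma\ne0$. A solution is \emph{normal} if, for some constant $c$,
\begin{equation}\label{normal}
 u(x)=c+\frac2{|\Sph^n|}\int_{\R^n}\log\frac{1+|y|}{|x-y|}\,|y|^{n\gamma}e^{nu(y)}\dd y.
\end{equation}
When $\Lambda<\infty$, \eqref{normal} implies \eqref{eq}, because
\begin{equation}\label{fund}
 (-\Delta)^{n/2}\log\frac1{|x|}=\frac{(n-1)!\,|\Sph^n|}{2}\,\delta_0 .
\end{equation}
The only earlier result on \eqref{eq} that we use is the mass identity of Hyder--Mancini--Martinazzi.

\begin{othertheorem}[{\cite[Theorem 1.1]{HMM}}]\label{thm:mass}
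Every normal solution of \eqref{eq} has $\Lambda=\alpha|\Sph^n|$.
\end{othertheorem}

Radial normal solutions were first constructed in \cite{HMM}. For $n=4$, their uniqueness is due to Fang--Ma \cite{FM}, and radial symmetry for $\gamma<0$ to Ahmedou--Wu--Zhang \cite{AWZ}. The five theorems below are due to Li--Li--Wei--Yang \cite{LLWY}, and we keep their numbering. We know of no other proof in general dimension. Our contribution is a simpler one.

To state the results, put
\[
 x=e^t\omega,\qquad (t,\omega)\in\Cyl:=\R\times\Sph^{n-1},\qquad V(t,\omega)=u(x)+\alpha t.
\]
Then \eqref{eq} reads $P_nV=(n-1)!e^{nV}$ with $P_n=|x|^n(-\Delta)^{n/2}$. If $Y$ belongs to the space $\cH_k$ of spherical harmonics of degree $k$, then $P_n(\phi(t)Y)=(A_{n,k}\phi)Y$, where $A_{n,k}$ is the Fourier multiplier with symbol
\[
 a_{n,k}(\xi)=2^n\,\bigl|\Gamma\bigl(\tfrac{n+k+i\xi}2\bigr)\bigr|^2\,\bigl|\Gamma\bigl(\tfrac{k+i\xi}2\bigr)\bigr|^{-2}.
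\]
This is the classical formula for the action of $(-\Delta)^{n/2}$ on $|x|^{i\xi}Y$.

\begin{theorem}\label{thm:kelvin}
For each normal solution $u$ there is exactly one $R>0$ with
\[
 u(x)=u\Bigl(\frac{R^2x}{|x|^2}\Bigr)-2\alpha\log\frac{|x|}R\qquad(x\ne0),
\]
that is, with $V$ symmetric about $t=\log R$. It is characterized by $\int_{B_R}|x|^{n\gamma}e^{nu}\dd x=\Lambda/2$.
\end{theorem}

The main result, uniqueness and symmetry breaking, consists of the next three statements. For a radial normal solution $u_\alpha$ we write $v_\alpha(t)$ in place of $V$, and set
\[
 W_\alpha:=n!\,e^{nv_\alpha},\qquad L_{\alpha,k}:=A_{n,k}-W_\alpha .
\]

\begin{theorem}\label{thm:radial}
For each $\alpha>0$ a radial normal solution $u_\alpha$ exists, and it is unique modulo dilations. It can be normalized so that $v_\alpha$ is even. Then $v_\alpha$ is strictly concave, and strictly decreasing for $t>0$. Every bounded solution of $L_{\alpha,0}\phi=0$ is a multiple of $v_\alpha'$.
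\end{theorem}

\begin{theorem}\label{thm:spec}
Let $k\ge2$. The operator $L_{\alpha,k}$ has a nontrivial kernel for exactly one value $\alpha=\alpha_{n,k}$, and zero is then its lowest eigenvalue and is simple. One has $1<\alpha_{n,2}<\alpha_{n,3}<\cdots$ and
\[
 \cA_{n,k}<\alpha_{n,k}<\cA_{n,k}+\cB_{n,k},\qquad
 \cA_{n,k}:=\frac{\Gamma(n+k-1)}{n\Gamma(k)\Gamma(n-1)},\quad
 \cB_{n,k}:=\frac{k(n+k-2)}{n(n-2)}.
\]
\end{theorem}

\begin{theorem}\label{thm:bif}
Let $k\ge2$. There is a smooth curve $(\alpha(s),\mathfrak u(s))$, $|s|<\varepsilon$, of normal solutions which equals $(\alpha_{n,k},u_{\alpha_{n,k}})$ at $s=0$, is nonradial for $s\ne0$, and satisfies
\[
 \mathfrak u(s)(r\omega)=u_{\alpha(s)}(r)+s\,\psi(\log r)Y_k(\omega)+O(s^2)\quad\hbox{in }L^\infty(\R^n).
\]
Here $0\ne Y_k\in\cH_k$, and $\psi>0$ spans $\Ker L_{\alpha_{n,k},k}$.
\end{theorem}

The last theorem goes in the opposite direction. See Cheng--Li--Zhang \cite{CLZ} for an analogue for planar Liouville systems.

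\begin{theorem}\label{thm:small}
There is $\gamma_n>0$ such that, for $0<\gamma<\gamma_n$, every normal solution is a dilation of $u_\alpha$.
\end{theorem}

Our main observation is the following. Let $\rho$ be the probability density proportional to $e^{nv_\alpha}$, let $F$ be its distribution function, and put $I=\rho\circ F^{-1}$. The radial equation is equivalent to
\[
 I(p)=n\alpha\int_0^p\!\int_p^1H\Bigl(\int_a^b\frac1I\Bigr)\dd b\dd a,\qquad 0<p<1,
\]
where $H$ is increasing and concave on $(0,\infty)$ and depends only on $n$. A comparison argument of a few lines (Lemma \ref{lem:comp}) shows that this equation has exactly one solution and that \emph{the solution increases with $\alpha$}. In the variable $p$, the kernels of the linearized problem therefore increase pointwise with $\alpha$. This gives both the unique crossing and its transversality. It replaces the free-energy minimization, the displacement convexity and the maximum principle for $\partial_\alpha v_\alpha$ used in \cite{LLWY}.

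There are two further simplifications. First, a power series with positive terms (Lemma \ref{lem:G}) orders the angular modes both pointwise and as quadratic forms. Total positivity, oscillation theory and hypergeometric functions are then not needed. Second, we treat \eqref{normal} in $C(\Sph^n)$, where its linearization is the identity plus a compact operator. This removes the weighted Fredholm theory and the removable singularity argument.

Several ingredients are taken from \cite{LLWY} and proved again here: the scheme of a Birman--Schwinger reduction followed by the Crandall--Rabinowitz theorem, the second variation identity in Lemma \ref{lem:stab}, and the use of an ODE for the kernels, a constant trial function and a virial identity to bound $\alpha_{n,k}$ from above. The outlines of the proofs of Theorems \ref{thm:kelvin} and \ref{thm:small} are also theirs. Inverse distribution functions appear in \cite{LLWY} too, for the purpose of convexity, following McCann \cite{McCann}. The argument for Lemma \ref{lem:comp} and the accompanying iteration are the classical ones for concave and decreasing operators \cite{Kras,GL}.

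Section \ref{sec:pre} contains the kernel computations and the equation on $\Sph^n$. Theorems \ref{thm:kelvin}--\ref{thm:small} are proved, in this order, in Sections \ref{sec:kelvin}--\ref{sec:small}. The proof of the main result, in Sections \ref{sec:radial}--\ref{sec:bif}, does not use Section \ref{sec:kelvin} or Section \ref{sec:small}.

\section{Preliminaries}\label{sec:pre}
Throughout, $\mathrm d\omega$ and $\mathrm d\eta$ denote the uniform \emph{probability} measure on $\Sph^{n-1}$. We set
\[
 \ell(t,a):=\log(2\cosh t-2a),\qquad\hbox{so that}\qquad
 2\log|e^t\omega-e^s\eta|=t+s+\ell(t-s,\omega\cdot\eta).
\]

\subsection{The logarithmic kernel in each mode}
Let $\theta=(n-1)/2$ and $(\theta)_k=\theta(\theta+1)\cdots(\theta+k-1)$. For $Y\in\cH_k$ and $f\in C^k[0,1]$, the formulas of Funk--Hecke and Rodrigues \cite[Chapter 2]{AH} give
\begin{equation}\label{FH}
 \int f\Bigl(\frac{1+\omega\cdot\eta}2\Bigr)Y(\eta)\dd\eta
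 =\frac{Y(\omega)}{(\theta)_kB(\theta,\theta)}\int_0^1f^{(k)}(z)\,\bigl(z(1-z)\bigr)^{k+\theta-1}\dd z,
\end{equation}
where $B$ is the Beta function. Hence we may define functions $G_k$, $k\ge0$, and $H$ by
\[
 -\int\ell(t,\omega\cdot\eta)Y(\eta)\dd\eta=G_k(t)Y(\omega)\quad(Y\in\cH_k),\qquad H:=-G_0'.
\]
Each $G_k$ is even, continuous on $\R$, and smooth for $t\ne0$.

\begin{lemma}\label{lem:G}
There are constants $c_{m,0}>0$ such that
\begin{equation}\label{series}
 G_k(t)=-2\delta_{k0}\log\bigl(2\cosh\tfrac t2\bigr)+\sum_{m\ge1}\frac{c_{m,k}}m\sech^{2m}\tfrac t2,
 \qquad c_{m,k}=c_{m,0}\prod_{j=0}^{k-1}\frac{m-j}{m+n-1+j}.
\end{equation}
For $k\ge1$, $G_k$ is strictly decreasing on $[0,\infty)$, and
\[
 0<G_{k+1}(t)<G_k(t)\le G_k(0)\sech^{2k}\tfrac t2,\qquad nG_k(0)=1/\cA_{n,k}.
\]
\end{lemma}

\begin{proof}
With $z=(1+a)/2$ and $t\ne0$,
\[
 -\ell(t,a)=-\log\bigl(4\cosh^2\tfrac t2-4z\bigr)
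 =-2\log\bigl(2\cosh\tfrac t2\bigr)+\sum_{m\ge1}\frac{z^m}m\sech^{2m}\tfrac t2 .
\]
Applying \eqref{FH} to $z^m$ gives \eqref{series}, which extends to $t=0$ by monotone convergence. The monotonicity and the inequalities follow, since $c_{m,k}=0$ for $m<k$ and $c_{m,k}>c_{m,k+1}\ge0$ for $m\ge k$. Finally, $-\partial_z^k\ell=(k-1)!\,(\cosh^2\frac t2-z)^{-k}$. Inserting this in \eqref{FH} and letting $t\to0$ gives $G_k(0)=(k-1)!/(n-1)_k$.
\end{proof}

\begin{lemma}\label{lem:H}
The function $H$ is odd and continuous, with $H(+\infty)=1$. On $(0,\infty)$ its derivative is positive and strictly decreasing. For $k\ge2$ and $t\ne0$,
\begin{equation}\label{Glower}
 G_k(t)>G_k(0)\bigl(1-\tfrac n2\cB_{n,k}\,tH(t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On functions of $a=\omega\cdot\eta$, the spherical Laplacian is $\Delta_\omega=(1-a^2)\partial_a^2-(n-1)a\partial_a$. Direct differentiation gives
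\[
 \ell_{tt}+\Delta_\omega\ell=\frac{(n-2)a}{\cosh t-a}=(n-2)(\coth t\;\ell_t-1).
\]
Thus $G_k''-(n-2)\coth t\,G_k'=g_k$ for $t>0$, where $g_0=n-2$ and $g_k=k(n+k-2)G_k$ for $k\ge1$. As $G_k'$ is bounded at infinity, integration and the substitution $b=\sinh t/\sinh s$ yield
\begin{equation}\label{Gprime}
 -G_k'(t)=\int_t^\infty\Bigl(\frac{\sinh t}{\sinh s}\Bigr)^{n-2}g_k(s)\dd s=\int_0^1g_k(s)\tanh s\;b^{n-3}\dd b .
\end{equation}
For fixed $b\in(0,1)$, the function $t\mapsto\tanh s=\sinh t/\sqrt{\sinh^2t+b^2}$ increases from $0$ to $1$. Its derivative
\begin{equation}\label{dtanh}
 \partial_t\tanh s=\coth t\,\sech^2s\,\tanh s=\frac{b^2}{\sinh^2t+b^2}\bigl(1-(1-b^2)\sech^2t\bigr)^{-1/2}
\end{equation}
is strictly decreasing. The claims on $H$ follow from \eqref{Gprime} with $k=0$.

For $k\ge2$ we have $G_k(s)/G_k(0)\le\sech^4\frac s2\le\sech s\le\frac12(1+\sech^2s)$. So \eqref{Gprime} and \eqref{dtanh} give
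\[
 -G_k'/G_k(0)\le\tfrac n2\cB_{n,k}(H+\tanh t\;H')<\tfrac n2\cB_{n,k}(tH)'\qquad(t>0).
\]
Integrating from $0$ proves \eqref{Glower}.
\end{proof}

The next lemma converts the operators $A_{n,k}$ into these kernels. Let $\kappa:=(n-1)!\,|\Sph^n|/|\Sph^{n-1}|$.

\begin{lemma}\label{lem:A}
Let $\phi$ be a tempered distribution and $g\in L^1(\R)$. The equation $A_{n,k}\phi=\kappa g$ is equivalent to $\phi=G_k*g$ if $k\ge1$, and to $-\phi''=H'*g$ if $k=0$.
\end{lemma}

\begin{proof}
Apply \eqref{fund} to the test function $\varphi(t)Y(\omega)$, where $\varphi\in C_c^\infty(\R)$ and $Y\in\cH_k$:
\[
 \kappa\varphi(t)Y(\omega)=-\int_\Cyl\bigl(t+s+\ell(t-s,\omega\cdot\eta)\bigr)A_{n,k}\varphi(s)Y(\eta)\dd s\dd\eta .
\]
Hence $\kappa\varphi=G_k*A_{n,k}\varphi$ for $k\ge1$, and $-\kappa\varphi''=H'*A_{n,0}\varphi$. This means that $\widehat{G_k}=\kappa/a_{n,k}$ and $\widehat{H'}=\kappa\xi^2/a_{n,0}$. Both symbols are smooth and positive, and by Stirling's formula they are invertible multipliers of tempered distributions.
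\end{proof}

\subsection{Normal solutions as continuous functions on the sphere}
Identify $\R^n\cup\{\infty\}$ with $\Sph^n$ by stereographic projection. Let $d$ be the chordal distance and $U(x)=\log\frac2{1+|x|^2}$. Then $\mathrm d\sigma=e^{nU}\mathrm dx/|\Sph^n|$ is the uniform probability measure, and we write $\bar w=\int w\dd\sigma$. For $x=e^t\omega$ and $y=e^s\eta$ put
\begin{equation}\label{N}
 N(x,y):=2\log\frac2{d(x,y)}=\log\frac{(1+|x|^2)(1+|y|^2)}{|x-y|^2}
 =\log(4\cosh t\cosh s)-\ell(t-s,\omega\cdot\eta)\ge0 .
\end{equation}
We write $N\nu=\int N(\cdot,y)\dd\nu(y)$ for a measure $\nu$, and $Nf=N(f\sigma)$ for a function $f$. Note that $N1$ is a positive constant. The map $x\mapsto N(x,\cdot)$ is continuous into every $L^r(\sigma)$ with $r<\infty$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{compact}
 N:L^q(\sigma)\to C(\Sph^n)\quad\hbox{is compact for every }q>1.
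\end{equation}
As in Br\'ezis--Merle \cite{BM}, Jensen's inequality gives, for a positive measure $\nu$,
\begin{equation}\label{BM}
 \int e^{nN\nu}\dd\sigma\le\int\Bigl(\frac2{d(x,0)}\Bigr)^{2nm}\dd\sigma(x)<\infty\qquad\hbox{if }\nu(\Sph^n)\le m<\tfrac12 .
\end{equation}

Let $h_\alpha=\sech^{n\gamma}t$. Since $\mathrm d\sigma$ is a multiple of $\sech^nt\dd t\dd\omega$, the map $\alpha\mapsto h_\alpha$ is, locally in $\alpha>0$, smooth into $L^q(\sigma)$ for some $q>1$. Therefore
\[
 \cF(\alpha,w):=w-\bar w-N(h_\alpha e^{nw}-\alpha)
\]
is a smooth map $(0,\infty)\times C(\Sph^n)\to C(\Sph^n)$, and $D_w\cF$ is the identity plus a compact operator. Moreover, $\cF$ commutes with $O(n)$ and with the reflection $t\mapsto-t$. We call a function \emph{even} if it is invariant under this reflection.

\begin{lemma}\label{lem:sphere}
A function $u$ is a normal solution if and only if $w:=u-\alpha U$ belongs to $C(\Sph^n)$ and $\cF(\alpha,w)=0$.
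\end{lemma}

\begin{proof}
We have $|x|^{n\gamma}e^{nu}\dd x=|\Sph^n|h_\alpha e^{nw}\dd\sigma$, and $2\log\frac{1+|y|}{|x-y|}-N(x,y)-U(x)$ is a bounded function of $y$ alone. By Theorem \ref{thm:mass}, $u$ is therefore a normal solution exactly when
\begin{equation}\label{weq}
 w=c+N(h_\alpha e^{nw}),\qquad\int h_\alpha e^{nw}\dd\sigma=\alpha .
\end{equation}
For continuous $w$ this is equivalent to $\cF(\alpha,w)=0$, as one sees by taking averages. It remains to see that \eqref{weq} forces continuity. Split $h_\alpha e^{nw}$ into a bounded part and a part with small integral. Then \eqref{BM} gives $e^{nw}\in L^r$ for all $r<\infty$. So $h_\alpha e^{nw}\in L^q$ for some $q>1$, and \eqref{compact} applies.
\end{proof}

To a normal solution we attach the probability measure
\begin{equation}\label{rho}
 \mathrm d\nu:=\alpha^{-1}h_\alpha e^{nw}\dd\sigma=\rho\dd t\dd\omega,\qquad \rho:=\frac{(n-1)!}{\kappa\alpha}\,e^{nV}.
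\end{equation}
Since $V=w-\alpha\log\cosh t$, the density $\rho$ is continuous and comparable to $e^{-n\alpha|t|}$. By \eqref{N}, for an exponentially decaying probability density $\rho$, condition \eqref{weq} is the same as
\begin{equation}\label{Veq}
 V(t,\omega)=c-\alpha\int_\Cyl\ell(t-s,\omega\cdot\eta)\rho(s,\eta)\dd s\dd\eta .
\end{equation}

\section{Kelvin symmetry}\label{sec:kelvin}
Like \cite{LLWY}, we move planes in integral form \cite{CLO}. Dividing the reflected difference by $\tanh t$ makes estimates on thin strips and tails unnecessary.

\begin{proof}[Proof of Theorem \ref{thm:kelvin}]
The kernel $\ell_t(t,\omega\cdot\eta)-\operatorname{sign}t$ is integrable in $(t,\eta)$. So \eqref{Veq} shows that $V_t$ is continuous and tends uniformly to $\alpha$ as $t\to-\infty$. For $t>0$ set $D_\lambda(t,\omega)=V(\lambda+t,\omega)-V(\lambda-t,\omega)$. Then $E_\lambda:=D_\lambda/\tanh t$ extends continuously to $(\lambda,t,\omega)\in\R\times[0,\infty]\times\Sph^{n-1}$, with
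\[
 E_\lambda(0,\omega)=2V_t(\lambda,\omega),\qquad E_\lambda(\infty,\omega)=w(\infty)-w(0)-2\alpha\lambda .
\]
Hence the set $\{\lambda:D_\lambda\ge0\}$ is closed and bounded above.

This set is not empty. Choose $C,M>0$ such that $\bigl|V+\alpha|t|\bigr|\le C$ everywhere and $V_t>0$ for $t\le-M$, and take $\lambda=-M-C/\alpha$. For $t\le C/\alpha$ we have $D_\lambda\ge0$ by monotonicity. For $t>C/\alpha$ we have $D_\lambda\ge2\alpha\min\{t,|\lambda|\}-2C\ge0$.

Now let $\lambda$ be the largest element of the set. By \eqref{Veq},
\[
 E_\lambda(t,\omega)=\alpha\int_{s>0}\frac{\ell(s+t,\omega\cdot\eta)-\ell(s-t,\omega\cdot\eta)}{\tanh t}
 \bigl[\rho(\lambda+s,\eta)-\rho(\lambda-s,\eta)\bigr]\dd s\dd\eta .
\]
The bracket is nonnegative. The fraction is positive, and so are its limits $2\ell_t(s,\omega\cdot\eta)$ at $t=0$ and $2s$ at $t=\infty$. If $D_\lambda\not\equiv0$, Fatou's lemma gives $E_\lambda>0$ on the compact set $[0,\infty]\times\Sph^{n-1}$. This would persist for slightly larger $\lambda$, contrary to maximality. So $D_\lambda\equiv0$. Any plane of symmetry bisects $\nu$, and only one plane does so because $\rho>0$.
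\end{proof}

\section{The radial normal solution}\label{sec:radial}

\subsection{A fixed point equation}
Let $\cP$ be the set of continuous functions $I$ on $(0,1)$ for which $I(p)/(p(1-p))$ lies between two positive constants. Define
\[
 TI(p):=n\int_0^p\!\int_p^1H\Bigl(\int_a^b\frac1I\Bigr)\dd b\dd a .
\]
Lemma \ref{lem:H} gives three properties.
\begin{itemize}
\item[(T1)] $0<TI(p)\le np(1-p)$, and $TI(p)/(p(1-p))\to n$ as $p\to0$ or $p\to1$. The limit follows by dominated convergence, since $\int1/I$ diverges at both ends and $H(+\infty)=1$. In particular $T\cP\subset\cP$.
\item[(T2)] If $I\le J$, then $TI\ge TJ$, since $H$ is increasing.
\item[(T3)] $\lambda\,T(\lambda I)(p)$ is strictly increasing in $\lambda>0$, since $H(t)/t$ is strictly decreasing for $t>0$.
\end{itemize}

\begin{lemma}\label{lem:fixed}
Let $F(t)=\int_{-\infty}^t\rho$. The formula $I=\rho\circ F^{-1}$ defines a bijection from radial normal solutions modulo dilations onto the solutions $I\in\cP$ of $I=\alpha TI$.
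\end{lemma}

\begin{proof}
For radial functions, \eqref{Veq} says that $\log\rho=c+n\alpha\,G_0*\rho$, that is,
\begin{equation}\label{ode}
 (\log\rho)'=-n\alpha\,H*\rho .
\end{equation}
For a positive continuous probability density vanishing at infinity, \eqref{ode} is equivalent to
\begin{equation}\label{balance}
 \rho(t)=n\alpha\iint_{r<t<s}H(s-r)\rho(r)\rho(s)\dd r\dd s .
\end{equation}
Indeed, the double integral vanishes at $-\infty$, and its derivative is $-\rho\,(H*\rho)$ because $H$ is odd. Substitute $a=F(r)$, $p=F(t)$, $b=F(s)$. Since $s-r=\int_a^b1/I$, equation \eqref{balance} becomes $I=\alpha TI$. Also $I\in\cP$, because $\rho$ is comparable to $e^{-n\alpha|t|}$.

Conversely, let $I=\alpha TI\in\cP$. The relation $(F^{-1})'=1/I$ determines a diffeomorphism $F:\R\to(0,1)$ up to translation in $t$. The density $\rho=F'=I\circ F$ satisfies \eqref{balance}, hence \eqref{ode}. As $H*\rho\to\pm1$ at $\pm\infty$, it decays exponentially. So \eqref{rho} defines a solution of \eqref{Veq}, and thus a normal solution.
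\end{proof}

In mechanical terms, \eqref{balance} equates the pressure at $t$ with the total attraction across $t$; compare \cite{IK}. Integrating it in $t$ gives the virial identity
\begin{equation}\label{virial}
 \iint_{\R^2}(s-r)H(s-r)\rho(r)\rho(s)\dd r\dd s=\frac2{n\alpha}.
\end{equation}

\subsection{Existence, uniqueness and monotonicity by comparison}
Let $S_\alpha I:=\alpha T(\alpha TI)$ be the second iterate of $\alpha T$.

\begin{lemma}\label{lem:comp}
Let $0<\alpha\le\beta$ and $I,J\in\cP$. If $I=S_\alpha I$ and $J=S_\beta J$, then $I\le J$.
\end{lemma}

\begin{proof}
Suppose that $m:=\inf J/I<1$. By (T1), $J/I\to\beta/\alpha\ge1$ at both ends, so $m$ is attained and positive. By (T2) and (T3), $TJ\le T(mI)\le m^{-1}TI$. Using (T2) and (T3) again, with $\beta/m>\alpha$, we get
\[
 J=\beta T(\beta TJ)\ \ge\ m\,\frac\beta m\,T\Bigl(\frac\beta m\,TI\Bigr)\ >\ m\,\alpha T(\alpha TI)=mI
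\]
at every point of $(0,1)$. This is false where $m$ is attained.
\end{proof}

\begin{proposition}\label{prop:I}
For each $\alpha>0$ the equation $I=\alpha TI$ has exactly one solution $I_\alpha\in\cP$. It satisfies $I_\alpha(1-p)=I_\alpha(p)$, and
\begin{equation}\label{mono}
 I_\alpha\le I_\beta\le\frac\beta\alpha I_\alpha\qquad\hbox{for }\alpha\le\beta .
\end{equation}
\end{proposition}

\begin{proof}
Put $J_0=n\alpha p(1-p)$ and $J_{j+1}=\alpha TJ_j$. By (T1) and (T2), all $J_j$ lie between $J_1$ and $J_0$, the even iterates decrease, and the odd iterates increase. By dominated convergence their limits satisfy $J_+=\alpha TJ_-$ and $J_-=\alpha TJ_+$. So $J_\pm$ belong to $\cP$ and are fixed by $S_\alpha$. Lemma \ref{lem:comp} gives $J_+=J_-$, which proves existence.

The same lemma gives uniqueness and $I_\alpha\le I_\beta$. Then $I_\beta=\beta TI_\beta\le\beta TI_\alpha=\frac\beta\alpha I_\alpha$. The symmetry follows from uniqueness, since $T$ commutes with $p\mapsto1-p$.
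\end{proof}

From now on $\rho_\alpha$ is the even density corresponding to $I_\alpha$, and $u_\alpha$, $v_\alpha$, $w_\alpha$, $\nu_\alpha$ are the associated objects. By \eqref{rho}, $W_\alpha=\kappa n\alpha\rho_\alpha$. The inverse distribution function
\[
 X_\alpha(p)=\int_{1/2}^p\frac1{I_\alpha}
\]
carries Lebesgue measure on $(0,1)$ to $\rho_\alpha\dd t$. By \eqref{mono}, for all $a,b\in(0,1)$,
\begin{equation}\label{contract}
 \alpha\longmapsto|X_\alpha(a)-X_\alpha(b)|\quad\hbox{is continuous and nonincreasing.}
\end{equation}

\subsection{Radial nondegeneracy}
For $k\ge0$ set
\[
 \cK_{\alpha,k}\phi:=n\alpha\,G_k*(\rho_\alpha\phi),\qquad\langle\phi,\chi\rangle_\alpha:=\int_\R\phi\chi\rho_\alpha\dd t .
\]
The identity in the next proof comes from \cite[Section 4.3]{LLWY}.

\begin{lemma}\label{lem:stab}
Let $\phi$ be bounded and continuous, with $\langle\phi,1\rangle_\alpha=0$. Then $\langle\phi,\cK_{\alpha,0}\phi\rangle_\alpha\le\langle\phi,\phi\rangle_\alpha$. If moreover $\phi-\cK_{\alpha,0}\phi$ is constant, then $\phi$ is a multiple of $v_\alpha'$.
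\end{lemma}

\begin{proof}
Write $\rho=\rho_\alpha$ and $\int_{-\infty}^t\rho\phi=-\int_t^\infty\rho\phi=\rho\zeta$. Since $\rho$ is comparable to $e^{-n\alpha|t|}$, both $\zeta$ and $\zeta'=\phi-(\log\rho)'\zeta$ are bounded. Integration by parts gives
\[
 \langle\phi,\phi\rangle_\alpha=\int\rho\bigl(\zeta'^2-(\log\rho)''\zeta^2\bigr),\qquad
 \langle\phi,\cK_{\alpha,0}\phi\rangle_\alpha=n\alpha\int\rho\zeta\;H'*(\rho\zeta).
\]
By \eqref{ode}, $-(\log\rho)''=n\alpha H'*\rho$. Hence
\[
 \langle\phi,\phi-\cK_{\alpha,0}\phi\rangle_\alpha
 =\int\rho\zeta'^2+\frac{n\alpha}2\iint H'(t-s)\bigl(\zeta(t)-\zeta(s)\bigr)^2\rho(t)\rho(s)\dd t\dd s\ge0 .
\]
If $\phi-\cK_{\alpha,0}\phi$ is constant, the left side vanishes. Then $\zeta$ is constant and $\phi=n\zeta v_\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Lemma \ref{lem:fixed} and Proposition \ref{prop:I} give existence, uniqueness and evenness. By \eqref{ode}, $v_\alpha''=-\alpha H'*\rho_\alpha<0$, so $v_\alpha'<0$ for $t>0$. Let $\phi$ be bounded with $L_{\alpha,0}\phi=0$. By Lemma \ref{lem:A}, $\phi=\cK_{\alpha,0}\phi+c_0+c_1t$. Thus $\phi'\to c_1\mp n\alpha\langle\phi,1\rangle_\alpha$ as $t\to\pm\infty$. Both limits vanish because $\phi$ is bounded. So $c_1=\langle\phi,1\rangle_\alpha=0$, and Lemma \ref{lem:stab} applies.
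\end{proof}

\section{Eigenvalues of the linearized operators}\label{sec:spec}

\subsection{Reduction to the principal eigenvalue}
Let $k\ge1$. On $L^2(\rho_\alpha\dd t)$ the operator $\cK_{\alpha,k}$ has the bounded, symmetric, strictly positive kernel $n\alpha G_k(t-s)$. It is compact and self-adjoint, and it is nonnegative because $\widehat{G_k}>0$. By the Perron--Frobenius theorem, its norm $\mu_k(\alpha)$ is a simple eigenvalue with an eigenfunction $\psi_{\alpha,k}>0$. Testing with $\psi_{\alpha,k+1}$ and using $G_k>G_{k+1}$, we find
\begin{equation}\label{muk}
 \mu_k(\alpha)>\mu_{k+1}(\alpha).
\end{equation}
Eigenfunctions with nonzero eigenvalue are continuous, vanish at infinity and lie in $L^2(\R)$. So Lemma \ref{lem:A} gives $\Ker L_{\alpha,k}=\Ker(1-\cK_{\alpha,k})$, whether the left side is taken in $L^\infty(\R)$ or in $H^n(\R)$.

\begin{lemma}\label{lem:principal}
Let $k\ge1$. The function $\psi_{\alpha,k}$ is even and nonincreasing in $|t|$. The kernel of $L_{\alpha,k}$ is spanned by $\psi_{\alpha,k}$ if $\mu_k(\alpha)=1$, and is trivial otherwise.
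\end{lemma}

\begin{proof}
The class of nonnegative even functions that are nonincreasing in $|t|$ is closed under products and convolutions. It contains $G_k$ and $\rho_\alpha$, hence all the functions $\mu_k(\alpha)^{-j}\cK_{\alpha,k}^j1$. These converge to a positive multiple of $\psi_{\alpha,k}$ as $j\to\infty$, which proves the first claim.

Next let $\phi\ne0$ be bounded and continuous with $\langle\phi,1\rangle_\alpha=0$, and put $\Phi(t)=\int_{-\infty}^t\rho_\alpha\phi$. The functions $e_m(t)=\sech^{2m}\frac t2$ have positive Fourier transforms, because $\sech$ does. From \eqref{series}, integrating by parts twice in the logarithmic term, we obtain
\[
 \frac1{n\alpha}\langle\phi,(\cK_{\alpha,0}-\cK_{\alpha,k})\phi\rangle_\alpha
 =\frac12\int\Phi\,(e_1*\Phi)+\sum_{m\ge1}\frac{c_{m,0}-c_{m,k}}m\int\Phi'\,(e_m*\Phi')>0 .
\]
By Lemma \ref{lem:stab}, $\langle\phi,\cK_{\alpha,k}\phi\rangle_\alpha<\langle\phi,\phi\rangle_\alpha$. The span of two independent eigenfunctions with eigenvalues $\ge1$ would contain such a $\phi$ and violate this inequality. So $1$ can only be the top eigenvalue.
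\end{proof}

\subsection{Proof of Theorem \ref{thm:spec}}
\begin{proof}
Let $k\ge2$. The substitution $t=X_\alpha(p)$ shows that $\mu_k(\alpha)/\alpha$ is the norm of the operator on $L^2(0,1)$ with the positive bounded kernel
\[
 nG_k\bigl(X_\alpha(a)-X_\alpha(b)\bigr).
\]
By \eqref{contract}, this kernel is continuous and nondecreasing in $\alpha$. Hence $\mu_k$ is continuous and strictly increasing.

Off the diagonal the kernel is less than $nG_k(0)=1/\cA_{n,k}$. On the other hand, we can test with the constant function $1$ and use \eqref{Glower} and \eqref{virial}. These two remarks give
\[
 \frac{\alpha-\cB_{n,k}}{\cA_{n,k}}<\langle1,\cK_{\alpha,k}1\rangle_\alpha\le\mu_k(\alpha)<\frac\alpha{\cA_{n,k}} .
\]
So $\mu_k(\alpha)=1$ has exactly one root $\alpha_{n,k}$, and it lies in $(\cA_{n,k},\cA_{n,k}+\cB_{n,k})$. By Lemma \ref{lem:principal}, this is the only $\alpha$ for which $L_{\alpha,k}$ has a kernel, and the kernel is one-dimensional. The roots increase strictly with $k$ by \eqref{muk}, and $\alpha_{n,2}>\cA_{n,2}=n-1>1$.

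Finally, multiplication by $\rho_\alpha^{1/2}$ conjugates $\cK_{\alpha,k}$ to $W_\alpha^{1/2}A_{n,k}^{-1}W_\alpha^{1/2}$ on $L^2(\R)$. At $\alpha=\alpha_{n,k}$ we thus have $\|W_\alpha^{1/2}A_{n,k}^{-1/2}\|=1$, which implies $L_{\alpha,k}\ge0$.
\end{proof}

\section{Nonradial solutions}\label{sec:bif}
We use the following form of the Crandall--Rabinowitz theorem.

\begin{othertheorem}[\cite{CR}]\label{thm:CR}
Let $\cX$ be a Banach space, and let $\mathcal G$ be a smooth map from a neighborhood of $(\alpha_*,0)\in\R\times\cX$ to $\cX$ with $\mathcal G(\alpha,0)=0$. Suppose that $D_\phi\mathcal G(\alpha_*,0)$ is Fredholm of index zero, that its kernel is spanned by $\phi_*\ne0$, and that its range does not contain $\partial_\alpha D_\phi\mathcal G(\alpha_*,0)\phi_*$. Then $\mathcal G$ vanishes along a smooth curve $(\alpha(s),\phi(s))$ with $\alpha(0)=\alpha_*$ and $\phi(s)=s\phi_*+O(s^2)$.
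\end{othertheorem}

The linearization of $\cF$ at the radial solution is
\[
 \cL_\alpha\phi:=D_w\cF(\alpha,w_\alpha)\phi=\phi-\bar\phi-n\alpha N(\phi\nu_\alpha).
\]
Write $\phi_Y(t)=\int\phi(t,\omega)Y(\omega)\dd\omega$. For $Y\in\cH_k$ with $k\ge1$, and for continuous $\chi(t)$ vanishing at infinity, \eqref{N} gives
\begin{equation}\label{modes}
 (\cL_\alpha\phi)_Y=(1-\cK_{\alpha,k})\phi_Y,\qquad \cL_\alpha(\chi Y)=(\chi-\cK_{\alpha,k}\chi)Y .
\end{equation}

\begin{lemma}\label{lem:ker}
An even function $0\ne\phi\in C(\Sph^n)$ satisfies $\cL_\alpha\phi=0$ if and only if $\phi=\psi_{\alpha,k}Y$ with $k\ge1$, $\mu_k(\alpha)=1$ and $Y\in\cH_k$.
\end{lemma}

\begin{proof}
Let $\cL_\alpha\phi=0$. Averaging over $\Sph^n$ gives $\int\phi\dd\nu_\alpha=0$. Averaging over $\omega$ and using \eqref{N}, we then see that $\phi_1-\cK_{\alpha,0}\phi_1$ is constant, where $\phi_1$ is the spherical mean of $\phi$. By Lemma \ref{lem:stab}, $\phi_1$ is a multiple of the odd function $v_\alpha'$, so $\phi_1=0$. The other modes are determined by \eqref{modes} and Lemma \ref{lem:principal}, and by \eqref{muk} at most one degree occurs. The converse follows from \eqref{modes}.
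\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bif}]
On even radial functions, $\cL_\alpha$ is injective by Lemma \ref{lem:ker}, hence invertible. The implicit function theorem and the uniqueness in Theorem \ref{thm:radial} show that $\alpha\mapsto w_\alpha\in C(\Sph^n)$ is smooth.

Let $\cX$ be the space of even $O(n-1)$-invariant functions in $C(\Sph^n)$. Put $\mathcal G(\alpha,\phi)=\cF(\alpha,w_\alpha+\phi)$, $\alpha_*=\alpha_{n,k}$ and $\psi=\psi_{\alpha_*,k}$. The $O(n-1)$-invariant elements of $\cH_k$ are the multiples of one zonal harmonic $Y_k$, which we normalize by $\int Y_k^2\dd\omega=1$. On $\cX$ the operator $\cL_{\alpha_*}$ has index zero, and its kernel is spanned by $\psi Y_k$ by Lemma \ref{lem:ker}. By \eqref{modes}, its range is annihilated by the functional $\pi(\phi)=\langle\psi,\phi_{Y_k}\rangle_{\alpha_*}$.

It remains to check transversality. Since $G_k$ is even and $n\alpha_*G_k*(\rho_{\alpha_*}\psi)=\psi$,
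\[
 \pi\bigl(\cL_\alpha(\psi Y_k)\bigr)
 =\langle\psi,\psi\rangle_{\alpha_*}-\frac\alpha{\alpha_*}\int_\R\psi^2\rho_\alpha\dd t
 =\langle\psi,\psi\rangle_{\alpha_*}-\frac\alpha{\alpha_*}\int_0^1\psi\bigl(X_\alpha(p)\bigr)^2\dd p .
\]
The last integral is positive, and it is smooth in $\alpha$ because the left side is. It is nondecreasing in $\alpha$, because $\psi$ is nonincreasing in $|t|$ and $|X_\alpha(p)|$ is nonincreasing in $\alpha$ by \eqref{contract}. Hence $\partial_\alpha\pi(\cL_\alpha(\psi Y_k))<0$.

Theorem \ref{thm:CR} now applies. By Lemma \ref{lem:sphere}, $\mathfrak u(s)=u_{\alpha(s)}+\phi(s)$ is a normal solution with the stated expansion. Its $Y_k$-component is $s\psi+O(s^2)$, so it is nonradial for small $s\ne0$.
\end{proof}

\section{Radial symmetry for small \texorpdfstring{$\gamma$}{gamma}}\label{sec:small}
As in \cite{LLWY}, we first prove convergence to $U$ and then linearize. In place of a blow-up analysis we use a symmetrized weak formulation, a device familiar from the Keller--Segel system \cite{SS}.

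\subsection{Compactness}
Let $u$ be a normal solution with $\gamma\ge0$. Then $f=|x|^{n\gamma}e^{nu}$ is bounded and integrable. So $u$ is $C^1$, with bounded gradient
\begin{equation}\label{grad}
 \nabla u(x)=-2\alpha\int\frac{x-y}{|x-y|^2}\dd\nu(y),
\end{equation}
and $\nabla f=nf(\gamma x/|x|^2+\nabla u)$ is integrable. Let $Z$ be a smooth vector field with $Z$ and $DZ$ bounded. Expanding $\int\operatorname{div}(fZ)\dd x=0$ and symmetrizing in $x$ and $y$, we obtain
\begin{equation}\label{weak}
 \int\Bigl(\frac{\operatorname{div}Z}n+\gamma\frac{x\cdot Z}{|x|^2}\Bigr)\dd\nu
 =\alpha\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}\dd\nu(x)\dd\nu(y).
\end{equation}
Constant fields give the moment identity of \cite{LLWY}:
\begin{equation}\label{moment}
 \int\frac x{|x|^2}\dd\nu=0\qquad\hbox{if }\gamma>0 .
\end{equation}

\begin{proposition}\label{prop:compact}
Let $\alpha_j>1$ tend to $1$, and let $w_j$ be even with $\cF(\alpha_j,w_j)=0$. Then $w_j\to0$ uniformly along a subsequence.
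\end{proposition}

\begin{proof}
By \eqref{weq}, the associated measures have the form
\[
 \mathrm d\nu_j=c_jh_{\alpha_j}e^{n\alpha_jN\nu_j}\dd\sigma .
\]
Here $0\le h_{\alpha_j}\le1$ and $h_{\alpha_j}\to1$ almost everywhere. Since $N\ge0$, the constants $c_j$ are bounded. We may assume that $\nu_j\rightharpoonup\nu$ on $\Sph^n$. Let $\Sigma$ be the set of atoms of $\nu$ with mass at least $1/2$. It has at most two points.

A point outside $\Sigma$ is the center of a closed ball $B$ with $\limsup\nu_j(B)<1/2$. On $\frac12B$ we have $N\nu_j\le N(\nu_j|_B)+C$, so by \eqref{BM} the densities of $\nu_j$ are bounded in $L^q(\frac12B)$ for some $q>1$. By H\"older's inequality, $N\nu_j$ is bounded on $\frac14B$. Thus $N\nu_j$ is locally uniformly bounded outside $\Sigma$.

\medskip\noindent\textbf{Step 1: $\Sigma$ is empty.}
Suppose that $x_0\in\Sigma$ has mass $m$. By evenness we may take $|x_0|\le1$. Lower semicontinuity of $N$ gives
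\[
 \liminf_{j\to\infty}e^{n\alpha_jN\nu_j}\ge\bigl(2/d(\cdot,x_0)\bigr)^n\notin L^1(\sigma).
\]
By Fatou's lemma, $c_j\to0$. So the densities tend to zero locally uniformly outside $\Sigma$, and $\nu$ is supported in $\Sigma$.

Take $Z=\chi(x)(x-x_0)$ in \eqref{weak}, where $\chi\in C_c^\infty(\R^n)$ equals $1$ near $x_0$ and vanishes near the other points of $\Sigma\cup\{0\}$. Then $x\cdot Z/|x|^2$ is bounded. The integrand on the right is bounded, equals $1$ near $(x_0,x_0)$, and tends to $0$ at the other points of $\Sigma\times\Sigma$. In the limit we get $m=m^2$. Hence $\nu=\delta_{x_0}$, and $|x_0|=1$ by evenness. The densities now tend to zero uniformly near the origin, so \eqref{moment} passes to the limit. It gives $x_0=0$, a contradiction.

\medskip\noindent\textbf{Step 2: The limit.}
By Step 1, $N\nu_j$ is uniformly bounded. Hence so are $1/c_j$ and $w_j$. By \eqref{compact}, a subsequence converges uniformly to an even $w$ with $\cF(1,w)=0$. Then $u=U+w$ is a normal solution with $\gamma=0$. Passing to the limit in \eqref{moment} and using \eqref{grad}, we get $\nabla u(0)=0$.

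We identify $u$ by the calculus argument from the method of moving spheres \cite{LZ}. For $\gamma=0$ the problem is translation invariant. So Theorem \ref{thm:kelvin} gives a Kelvin symmetry about every $z\in\R^n$, with some radius $R_z$, and $R_0=1$. Expanding this symmetry as $x\to\infty$ yields
\[
 u(x)+2\log|x|=u(z)+\log R_z^2+\bigl(R_z^2\nabla u(z)+2z\bigr)\cdot\frac x{|x|^2}+o(|x|^{-1}).
\]
The coefficients cannot depend on $z$. Thus $R_z^2=e^{u(0)-u(z)}$ and $\nabla_zR_z^2=-R_z^2\nabla u(z)=2z$. It follows that $R_z^2=1+|z|^2$, so $w$ is constant. By \eqref{weq}, $w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}
\begin{proof}
Suppose the theorem fails. By Theorem \ref{thm:kelvin} and a dilation, there are $\alpha_j\downarrow1$ and even functions $w_j\ne w_{\alpha_j}$ with $\cF(\alpha_j,w_j)=0$. By Proposition \ref{prop:compact}, we may assume that both $w_j$ and $w_{\alpha_j}$ tend uniformly to $0$, which is the radial solution for $\alpha=1$. Put $\phi_j=(w_j-w_{\alpha_j})/\|w_j-w_{\alpha_j}\|_\infty$. Subtracting the two equations, and the two identities \eqref{moment}, gives
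\[
 \phi_j=\bar\phi_j+N(q_j\phi_j),\qquad\int\frac x{|x|^2}\,q_j\phi_j\dd\sigma=0,\qquad
 q_j:=nh_{\alpha_j}\int_0^1e^{n(\tau w_j+(1-\tau)w_{\alpha_j})}\dd\tau .
\]
The functions $q_j$ are uniformly bounded and tend to $n$ almost everywhere. By \eqref{compact}, a subsequence of $\phi_j$ converges uniformly to an even $\phi$ with
\[
 \|\phi\|_\infty=1,\qquad\cL_1\phi=0,\qquad\int\frac x{|x|^2}\,\phi\dd\sigma=0 .
\]
Since $\alpha_{n,k}>1$ for $k\ge2$, Lemma \ref{lem:ker} gives $\phi=\psi_{1,1}(t)\,z\cdot\omega$ for some $z\in\R^n\setminus\{0\}$. The scalar product of the last identity with $z$ is $\int|x|^{-1}\psi_{1,1}\,(z\cdot\omega)^2\dd\sigma=0$. This contradicts $\psi_{1,1}>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ}
M.~Ahmedou, L.~Wu and L.~Zhang,
\emph{Classification and a priori estimates for the singular prescribing $Q$-curvature equation on $4$-manifold},
J. Funct. Anal. \textbf{283} (2022), Paper No.~109649.

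\bibitem{AH}
K.~Atkinson and W.~Han,
\emph{Spherical Harmonics and Approximations on the Unit Sphere: An Introduction},
Lecture Notes in Math. 2044, Springer, 2012.

\bibitem{BM}
H.~Br\'ezis and F.~Merle,
\emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions},
Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CLO}
W.~Chen, C.~Li and B.~Ou,
\emph{Classification of solutions for an integral equation},
Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem{CLZ}
Z.~Cheng, H.~Li and L.~Zhang,
\emph{Radial symmetry and nondegeneracy for singular Liouville systems with small singular exponents},
preprint, arXiv:2611.03456 (2026).

\bibitem{CR}
M.~G. Crandall and P.~H. Rabinowitz,
\emph{Bifurcation from simple eigenvalues},
J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{FM}
H.~Fang and B.~Ma,
\emph{Constant $Q$-curvature metrics on conic $4$-manifolds},
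Adv. Calc. Var. \textbf{15} (2022), 235--264.

\bibitem{GL}
D.~Guo and V.~Lakshmikantham,
\emph{Nonlinear Problems in Abstract Cones},
Academic Press, 1988.

\bibitem{HMM}
A.~Hyder, G.~Mancini and L.~Martinazzi,
\emph{Local and nonlocal singular Liouville equations in Euclidean spaces},
Int. Math. Res. Not. IMRN (2021), no.~15, 11393--11425.

\bibitem{IK}
J.~H. Irving and J.~G. Kirkwood,
\emph{The statistical mechanical theory of transport processes. IV. The equations of hydrodynamics},
J. Chem. Phys. \textbf{18} (1950), 817--829.

\bibitem{Kras}
M.~A. Krasnosel'ski\u{\i},
\emph{Positive Solutions of Operator Equations},
Noordhoff, Groningen, 1964.

\bibitem{LLWY}
H.~Li, T.~Li, J.~Wei and W.~Yang,
\emph{Uniqueness and symmetry breaking for singular $Q$-curvature equations in $\R^n$},
preprint, arXiv:2610.11056 (2026).

\bibitem{LZ}
Y.~Y. Li and M.~Zhu,
\emph{Uniqueness theorems through the method of moving spheres},
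Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem{McCann}
R.~J. McCann,
\emph{A convexity principle for interacting gases},
Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{PT}
J.~Prajapat and G.~Tarantello,
\emph{On a class of elliptic problems in $\R^2$: Symmetry and uniqueness results},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 967--985.

\bibitem{SS}
T.~Senba and T.~Suzuki,
\emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology},
Adv. Differential Equations \textbf{6} (2001), 21--50.

\end{thebibliography}
\end{document}
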